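\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{pro}[de]{Proposition}
\newtheorem{lemm}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}

\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Pic}{Pic}

\title{\textbf{Birational maps preserving two pencils of quadrics:\\ generators, rank and drop of degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Alonso, Suris and Wei constructed birational maps of $\mbP^3$ that preserve two pencils of quadrics, and found two configurations in which the degree drops to 3. We describe all maps of infinite order that preserve two pencils with smooth general intersection. Up to squaring, they are products of explicit involutions. They lie in an abelian group of rank at most 8, and this bound is sharp: the whole group $E_8$ of a general QRT pencil lifts to $\mbP^3$, whereas nets of quadrics give $E_7$.

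\smallskip
\noindent For a separable pencil and an arbitrary second pencil, we give necessary and sufficient conditions for each possible degree of the involutions along generators. For pencils with smooth general members and disjoint base curves, we prove that every cubic map of infinite order is a QRT root. Finally, we show that the least degree of a map of infinite order is 2.
\end{abstract}

\section{Introduction}

A pencil of biquadratic curves in $\mbP^1\times\mbP^1$ defines two involutions, whose product is the integrable map of Quispel, Roberts and Thompson \cite{QRT}. The theory of rational elliptic surfaces \cite{Tsuda,Duistermaat} places this map in a group of commuting maps with the same integral. For a general pencil, that group is the lattice $E_8$.

Alonso, Suris and Wei \cite{ASW} carried the construction over to $\mbP^3$. Given two pencils of quadrics, they move a point along a generator of its quadric in the first pencil until it returns to its quadric in the second. Their first pencil is \emph{separable}, that is, of the form $X_1X_2-\mu X_3X_4=0$, and their involutions have degree 5 in general. They obtained degree 3 for two separable pencils with four base lines on a quadric, and for two pencils with a common member. The resulting maps include several Kahan-type discretizations, among them that of the Euler top.

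The construction was later extended to the seven types of pencils whose discriminant is a square \cite{ASW2}, and to pencils with branching generators \cite{ASbranch}. An invariant volume form was found in \cite{ASvol}, and a further cubic example arises from the discrete KdV equation \cite{DSW}. When the pencils have a common member, they span a net. The translation groups of nets were studied in \cite{Totaro,PS}, and have rank at most 7. Recently, Alonso and Suris \cite{AS} factorized these translations into geometric involutions for a general net. They lift the $E_7$ part of the planar hierarchy to $\mbP^3$, and leave the lifting of the remaining involutions for future work.

Here we start from an arbitrary pair of pencils and ask which maps preserve it and how low their degree can be. After fixing the setting in Section \ref{s:setting}, we prove the following.
\begin{itemize}
\item Every map of infinite order is a product of explicit involutions, after squaring if the base curves are disjoint. The involutions come from base lines and from common base points. If there are neither, all maps have finite order (Theorem \ref{t:all}).
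\item The whole group $E_8$ of a general QRT pencil lifts to $\mbP^3$, together with all its involutions. No pair of pencils has larger rank (Theorem \ref{t:E8}).
\item For a separable pencil and an arbitrary second pencil, the degree of the involutions is determined in all cases. There are five mechanisms for degree 3, and the constructions of \cite{ASW} are special cases of two of them (Theorem \ref{t:drop}).
\item For disjoint reduced base curves and smooth general members, the first construction of \cite{ASW} gives \emph{all} cubic maps of infinite order, whether or not they are assumed to come from involutions (Theorem \ref{t:disjoint}).
\item Quadratic maps of infinite order exist, and 2 is the least possible degree (Theorem \ref{t:quadratic}).
\end{itemize}
The tools are classical. Lemma \ref{l:pic} is an argument of Shioda--Tate type, of the kind applied to nets in \cite{Totaro,PS}. Section \ref{s:disjoint} uses Noether's equations on the quadrics of both pencils at once.

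\section{Two pencils of quadrics and their generic curve}\label{s:setting}

We work over $\mbC$. Consider two different pencils $\cP$, $\cQ$ in $\mbP^3$, with members
$$
\cP_\mu=\{P_0-\mu P_\infty=0\},\qquad \cQ_\lambda=\{Q_0-\lambda Q_\infty=0\},
$$
and with base schemes $B_P$, $B_Q$.

\begin{de}
The pair $(\cP,\cQ)$ is \emph{admissible} if $\cP_\mu$ and $\cQ_\lambda$ meet transversally for general $(\mu,\lambda)$, so that their intersection $C_{\mu\lambda}$ is a smooth elliptic quartic. A birational map $f$ of $\mbP^3$ \emph{preserves both pencils} if it leaves the functions $\mu=P_0/P_\infty$ and $\lambda=Q_0/Q_\infty$ invariant.
\end{de}

All pairs below are admissible. The general members are then smooth quadrics or cones, and $B_P$, $B_Q$ are curves of degree 4, possibly reducible or non-reduced. They have no common component, since it would have to equal $C_{\mu\lambda}$, and a smooth quartic lies in only one pencil. For the same reason, $C_{\mu\lambda}$ is not contained in either base curve. We denote the \emph{common base points} by $p_1,\dots,p_k$, allowing $k=0$.

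It follows that $\mu$ and $\lambda$ are independent functions. Put $K=\mbC(\mu,\lambda)$, and let $C\subset\mbP^3_K$ be the curve $C_{\mu\lambda}$ with indeterminate parameters. Its function field is that of $\mbP^3$. Hence the maps preserving both pencils are exactly the $K$-automorphisms of $C$.

Over $\overline K$, such an automorphism either has a fixed point and finite order, or is a translation $x\mapsto x+\tau$. Thus the abelian group $\cT$ of translations contains every map of infinite order. A translation adds $n\tau$ to each divisor class of degree $n$. In particular, if $H$ is the class of a plane section, then
\begin{equation}\label{e:4tau}
f_*H=H+4\tau .
\end{equation}

For general $\mu$, the second pencil cuts an anticanonical pencil on $\cP_\mu$. Blow up its eight base points, some of which may be infinitely near, and also the vertex if $\cP_\mu$ is a cone. The result is a rational elliptic surface $S_\mu$ with a section. Let $F$ be its fibre class. We use the following standard facts about such a surface $S$, see \cite{Shioda,Duistermaat}.
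\begin{itemize}
\item Every automorphism of the generic fibre extends to an automorphism of $S$.
\item The translations form a finitely generated group of rank at most 8.
\item If all fibres are irreducible, the Picard group of the generic fibre is $\Pic(S)/\mbZ F$, and the translation group is $F^\perp/\mbZ F\cong E_8$.
\end{itemize}
Applying the second fact over $\overline{\mbC(\mu)}$ shows that $\cT$ is finitely generated, of rank at most 8.

\section{Elementary involutions generate all maps}\label{s:all}

A line contained in $B_P$ meets $\cQ_\lambda$ in a divisor of degree 2 on $C$. If such lines exist, we choose one and call the class of this divisor $h_P$. We define $h_Q$ in the same way. Let $r\in\{0,1,2\}$ be the number of base curves that contain a line.

A \emph{marked chord} of $C$ is a line in one of the base curves, a line $p_ip_j$, or the tangent to $C$ at some $p_i$. It cuts a divisor $\Delta$ of degree 2 which is defined over $K$. Exactly one quadric contains both $C$ and the chord, and its generators cut the linear systems $|\Delta|$ and $|H-\Delta|$ on $C$.

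\begin{de}
The \emph{elementary involutions} of a marked chord are the switches along the generators of this quadric:
$$
\iota_\theta:\ x\mapsto \theta-x,\qquad \theta=\Delta\ \text{ or }\ \theta=H-\Delta .
$$
\end{de}

They are defined over $K$, so they are birational maps of $\mbP^3$ preserving both pencils. The product $\iota_{\theta'}\circ\iota_\theta$ is the translation by $\theta'-\theta$.

For a line in $B_P$, the quadric is $\cP_\mu$ itself. We recover the involutions $i_1,i_2$ of \cite{ASW}, whose product is the \emph{3D QRT map}. For the chord $p_ip_j$, the map $\iota_{H-\Delta}$ sends $x$ to the fourth point of $C$ in the plane through $p_i,p_j,x$. For nets, this involution appears in \cite{ASW2,AS}.

Let $\Lambda$ be the group of classes of divisors on $C$ defined over $K$, and let $\Lambda^0$ be its subgroup of degree zero. Each element of $\Lambda^0$ defines a translation in $\cT$.

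\begin{lemm}\label{l:pic}
The group $\Lambda$ is generated by $H$, by $p_1,\dots,p_k$, and by those of $h_P,h_Q$ which exist.
\end{lemm}

\begin{proof}
The natural morphism $C\to\mbP^3_{\mbC}$ sends a closed point $z$ of $C$ to the generic point of an irreducible subvariety $W$. There are three possibilities.

Suppose that $W\not\subset B_P\cup B_Q$. Outside the base curves, $C$ is the generic fibre of the morphism $(\mu,\lambda)$, so its local rings are local rings of $\mbP^3$. Therefore $W$ is a surface. Its equation cuts on $C$ the point $z$, with multiplicity one, and otherwise only points lying over $B_P\cup B_Q$. Modulo $H$, it thus suffices to consider the latter points.

Suppose that $W$ is a point. Since $\mu$ and $\lambda$ are transcendental, all four forms $P_0,P_\infty,Q_0,Q_\infty$ vanish at $W$. So $z$ is one of the $p_i$.

Suppose finally that $W$ is a component of a base curve, say of $B_P$. Then $z$ is the generic fibre of the function $\lambda$ on $W$. Regarded as a divisor on $\cP_\mu$, the curve $W$ therefore cuts on $C$ the point $z$, with multiplicity one, plus a combination of the $p_i$. It remains to find the class of this divisor.

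If $\deg W=2$, then $W$ is a plane section of $\cP_\mu$ and the class is $H$. If $\deg W=4$, then $W=B_P$ and the class is $2H$. Two lines on an irreducible quadric are coplanar or belong to the same ruling, so a line gives $h_P$ or $H-h_P$. If $\deg W=3$, then $B_P$ is the sum of $W$ and a line, and the class is $2H-h_P$ or $H+h_P$.
\end{proof}

\begin{theo}\label{t:all}
For every admissible pair, $\operatorname{rank}\cT\le\min(8,k+r)$, and the following holds.
\begin{itemize}
\item[\rm(a)] If $k\ge1$, then $\cT=\Lambda^0$, and it consists of the products of an even number of elementary involutions.
\item[\rm(b)] If $k=0$ and $r\ge1$, then the square of every translation is a product of an even number of involutions along generators of the two pencils. If $r=1$, this square is a power of the 3D QRT map.
\item[\rm(c)] If $k=r=0$, then every map preserving both pencils has finite order.
\end{itemize}
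\end{theo}

\begin{proof}
Let $f$ be the translation by $\tau$. By \eqref{e:4tau}, we have $4\tau\in\Lambda^0$. By Lemma \ref{l:pic}, the rank of $\Lambda^0$ is at most $k+r$, and $\Lambda^0=0$ if $k=r=0$. This proves the rank bound and (c).

If $k\ge1$, then $\tau=f(p_1)-p_1$ lies in $\Lambda^0$. This group is generated by
$$
(H-2p_1)-2p_1,\qquad (p_i+p_1)-2p_1,\qquad h_P-2p_1,\qquad h_Q-2p_1,
$$
where we omit the classes that do not exist. Each generator is a difference $\theta'-\theta$ of the required kind, which proves (a).

If $k=0$ and, say, $h_P$ exists, then $2\tau=f_*h_P-h_P$ lies in $\Lambda^0$. This group is now generated by $h_P-(H-h_P)$ and, if $r=2$, by $h_Q-h_P$. This proves (b).
\end{proof}

The necessary condition $k+r\ge1$ is also sufficient in the absence of reducible fibres.

\begin{cor}
Suppose that $S_\mu$ has no reducible fibres for general $\mu$. Then a map of infinite order preserving both pencils exists if and only if the base curves meet or one of them contains a line.
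\end{cor}

\begin{proof}
Necessity is Theorem \ref{t:all}(c). For the converse, note that $S_\mu$ has no $(-2)$-curves, so $\cP_\mu$ is smooth and its eight base points are distinct. Write $h_1,h_2$ for its rulings and $e_j$ for the exceptional classes. A common base point, a line in $B_P$ and a line in $B_Q$ give elements of $\Lambda^0$ represented on $S_\mu$ by
$$
H-4e_1,\qquad h_1-h_2,\qquad H-2e_1-2e_2,
$$
respectively. Their squares are $-14$, $-2$ and $-6$, so they have infinite order in $F^\perp/\mbZ F$.
\end{proof}

\section{Lifting the whole QRT hierarchy: rank eight}\label{s:E8}

To reach rank 8, we let the base curves meet in six points rather than eight, and put a line into each of them.

\begin{theo}\label{t:E8}
Consider a pencil of biquadratic curves on a smooth quadric $\Sigma\subset\mbP^3$, with smooth general member. Suppose that its rational elliptic surface $S$ has no reducible fibres. Then there is an admissible pair such that $\cP_0=\Sigma$, the pencil $\cQ$ cuts the given pencil on $\Sigma$, and restriction to $\Sigma$ is an isomorphism from $\cT$ onto the translation group $E_8$ of $S$.

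Moreover, for every $\theta\in\Pic(S)$ with $\theta\cdot F=2$, the fibrewise involution $x\mapsto\theta-x$ extends to a birational involution of $\mbP^3$ preserving both pencils.
\end{theo}

\begin{proof}
Since $S$ has no $(-2)$-curves, the base points $p_1,\dots,p_8$ are distinct, and no generator of $\Sigma$ contains two of them. The group $\Pic(S)$ has the basis $h_1,h_2,e_1,\dots,e_8$, and $F=2h_1+2h_2-\sum e_j$.

Let $L$ be the generator of class $h_1$ through $p_6$. The forms of class $h_1+2h_2$ make up a space of dimension 6, so some divisor $\Gamma$ of this class passes through $p_1,\dots,p_5$. Let $P_0$ be the equation of $\Sigma$, and let $P_\infty$ cut the divisor $L+\Gamma$ on $\Sigma$.

Choose quadratic forms $Q_0,Q_\infty$ that cut the given pencil on $\Sigma$. The line $p_6p_7$ does not lie on $\Sigma$. By adding multiples of $P_0$, we can make $Q_0$ and $Q_\infty$ vanish at a third point of this line, and hence on all of it. The pair so defined is admissible, because $C_{0\lambda}$ is smooth for general $\lambda$.

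The common base points are those $p_j$ which lie on $L+\Gamma$. This curve cuts on $C_{0\lambda}$ a divisor equivalent to $p_1+\dots+p_8$. If it contained seven of these points, it would contain the eighth, and would be a reducible member of the given pencil. Hence $k=6$.

By Lemma \ref{l:pic}, the nine classes $H,h_P,h_Q,p_1,\dots,p_6$ generate $\Lambda$. Since $C$ has smooth reduction at $\mu=0$, specialization gives a homomorphism
$$
\Lambda\longrightarrow\Pic(S)/\mbZ F\cong\mbZ^9
$$
that preserves degrees. It sends the nine generators to
$$
h_1+h_2,\qquad h_1,\qquad e_6+e_7,\qquad e_1,\dots,e_6 .
$$
Together with $F$, these classes generate $\Pic(S)$. So the homomorphism is surjective, and a surjection from a group with nine generators onto $\mbZ^9$ is an isomorphism. In degree 0, Theorem \ref{t:all}(a) gives $\cT\cong F^\perp/\mbZ F$. In degree 2, every class $\theta$ lifts to $\Lambda$, and the lift defines the required involution.
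\end{proof}

\noindent\textbf{Remark.} The lifts in \cite{AS} require $\theta\cdot(h_1-h_2)=0$. Theorem \ref{t:E8} has no such restriction. The two pencils constructed here have no common member, so they do not span a net.

\section{Drop of degree: a separable pencil and an arbitrary second pencil}\label{s:drop}

Let $\cP_\mu=\{X_1X_2-\mu X_3X_4=0\}$, and put $u=(X_1,X_4)$, $v=(X_2,X_3)$. The generators of one ruling are the lines $\{(u,tv):t\in\mbP^1\}$. They are the \emph{transversals} of the skew base lines
$$
L=\{v=0\},\qquad L'=\{u=0\}.
$$
We study the involution $i_1$ along the transversals. The results for $i_2$ follow by exchanging $X_3$ and $X_4$.

Write the column $Q=(Q_0,Q_\infty)^{\rm T}$ as
$$
Q=\alpha(u)+\beta(u,v)+\gamma(v),
$$
with summands of bidegrees $(2,0)$, $(1,1)$ and $(0,2)$. The symbol $\wedge$ denotes the determinant of two columns. By admissibility, $Q_0$ and $Q_\infty$ are coprime, and neither $L$ nor $L'$ lies in $B_Q$, so $\alpha\ne0$ and $\gamma\ne0$. It follows that $\alpha\wedge Q\neq0$ and $\gamma\wedge Q\ne0$, since otherwise $\alpha$ or $\gamma$ would be a nonzero constant multiple of $Q$.

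The equation $(\alpha+t\beta+t^2\gamma)\wedge Q=0$ has the root $t=1$. Its other root gives the formula of \cite[Proposition 4.4]{ASW}:
\begin{equation}\label{e:i1}
i_1(u,v)=\big((\gamma\wedge Q)\,u,\ (\alpha\wedge Q)\,v\big).
\end{equation}

\begin{lemm}\label{l:gcd}
We have $\deg i_1=5-\deg A$, where $A=\gcd(\alpha\wedge\beta,\ \alpha\wedge\gamma,\ \beta\wedge\gamma)$. The polynomial $A$ is bihomogeneous in $(u,v)$.
\end{lemm}

\begin{proof}
The common factor in \eqref{e:i1} is $A'=\gcd(\alpha\wedge Q,\gamma\wedge Q)$, and clearly $A$ divides $A'$. Conversely, $A'$ divides $\beta\wedge Q$, because $Q\wedge Q=0$. The identity
$$
(\alpha\wedge\beta)\,Q=(\alpha\wedge Q)\,\beta-(\beta\wedge Q)\,\alpha
$$
and the coprimality of $Q_0,Q_\infty$ show that $A'$ divides $\alpha\wedge\beta$. The other two minors are treated in the same way. Finally, a divisor of a nonzero bihomogeneous polynomial is bihomogeneous.
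\end{proof}

Consider a plane that contains one of $L,L'$ and meets the other at a point $o$. We call it \emph{special} if one of the following holds:
\begin{itemize}
\item it is contained in a member of $\cQ$;
\item the conics that $\cQ$ cuts on it consist of a fixed line and a variable line through $o$;
\item these conics are pairs of lines through $o$.
\end{itemize}

\begin{theo}\label{t:drop}
The degree of $i_1$ is determined as follows.
\begin{itemize}
\item[\rm(i)] It equals $1$ if and only if $\beta=0$.
\item[\rm(ii)] It equals $2$ if and only if, up to exchanging $u$ and $v$,
\begin{equation}\label{e:deg2}
Q=\big(\ell(u)+m(v)\big)\,w(u)+\gamma(v),
\end{equation}
where $\ell,m$ are nonzero linear forms and $w$ is a column of linear forms. In this case $i_1(u,v)=\big(-(\ell+m)u,\ \ell v\big)$.
\item[\rm(iii)] If neither {\rm(i)} nor {\rm(ii)} applies, it equals $3$ if and only if at least one of the following holds:
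\begin{itemize}
\item[\rm(a)] a member of $\cQ$ is singular along $L$ or along $L'$;
\item[\rm(b)] a member of $\cQ$ contains both $L$ and $L'$;
\item[\rm(c)] on some smooth quadric $\cA\supset L\cup L'$, all members of $\cQ$ contain a common divisor of degree $3$ which meets the transversals lying on $\cA$ twice;
\item[\rm(d)] on some smooth quadric $\cA\supset L\cup L'$, all members of $\cQ$ contain a common divisor made of two lines, possibly coincident, from the ruling of $L$ and $L'$;
\item[\rm(e)] there is a special plane through $L$ and a special plane through $L'$.
\end{itemize}
\item[\rm(iv)] In all remaining cases, it equals $4$ if there is a special plane, and $5$ otherwise.
\end{itemize}
\end{theo}

\begin{proof}
If $\beta=0$, formula \eqref{e:i1} gives $i_1(u,v)=(u,-v)$. If \eqref{e:deg2} holds, it gives the quadratic map in (ii), after cancelling $w\wedge\gamma$. Each of (a) and (b) gives a common quadratic factor of the three minors, namely the equation of the member in question. From now on, let $\beta\ne0$.

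\emph{Step 1: a vanishing minor.} Suppose that $\alpha\wedge\beta=0$; the case $\beta\wedge\gamma=0$ is symmetric. Then $\alpha=\phi w$ and $\beta=\psi w$, where $w$ is a column of coprime forms in $u$. Since $\beta$ is linear in $u$, we have $\deg w\le1$. Moreover,
$$
A=(w\wedge\gamma)\gcd(\phi,\psi).
$$
If $\deg w=1$, then $Q$ has the form \eqref{e:deg2}. If $\deg w=0$, then the member $w\wedge Q=w\wedge\gamma$ depends on $v$ only, so (a) holds. In this case $\deg A=2$, unless $\phi$ and $\psi$ share a linear factor. Absorbing such a factor into $w$ gives \eqref{e:deg2} again.

If neither $\alpha\wedge\beta$ nor $\beta\wedge\gamma$ vanishes, then $A$ divides nonzero forms of bidegrees $(3,1)$ and $(1,3)$. Its bidegree is therefore at most $(1,1)$, and $\deg i_1\ge3$. This proves (i) and (ii). It remains to identify the linear factors of $A$ and its irreducible factors of bidegree $(1,1)$.

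\emph{Step 2: irreducible factors of bidegree $(1,1)$.} An irreducible form of this bidegree defines a smooth quadric $\cA\supset L\cup L'$, and every such quadric arises in this way. Parametrize it as $(u,tNu)$, with an invertible matrix $N$. Then
$$
Q|_{\cA}=\alpha(u)+t\,\beta(u,Nu)+t^2\gamma(Nu).
$$
The equation of $\cA$ divides $A$ if and only if the three columns on the right are proportional. Equivalently,
$$
Q|_{\cA}=w(u)\,G(u,t),
$$
where $w$ is a column of coprime forms of some degree $e\in\{0,1,2\}$, and $G$ has bidegree $(2-e,2)$.

For $e=0$, the quadric $\cA$ belongs to $\cQ$, and (b) holds. For $e=1$ and $e=2$, the divisor $G=0$ is as in (c) and (d), respectively. Conversely, a common divisor as in (c) or (d) gives such a factorization, because the residual divisors consist of transversals.

\emph{Step 3: linear factors.} A linear form in $u$ defines a plane $\Pi=\{(tu_0,v)\}$ through $L'$, which meets $L$ at $o=(u_0,0)$. On this plane,
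$$
Q|_\Pi=t^2\alpha(u_0)+t\,\beta(u_0,v)+\gamma(v).
$$
As in Step 2, the form divides $A$ if and only if $Q|_\Pi=w(v)\,G(t,v)$, with $w$ a column of coprime forms of degree $0$, $1$ or $2$. These are the three kinds of special planes. The same applies to linear forms in $v$.

Hence $A$ has a reducible factor of bidegree $(1,1)$ exactly in case (e), and it has a linear factor exactly when there is a special plane. With Lemma \ref{l:gcd}, this proves (iii) and (iv).
\end{proof}

\noindent\textbf{Remark.} The configuration of \cite[Theorem 5.1]{ASW} is case (d) with two distinct lines and a separable $\cQ$. That of \cite[Theorem 6.1]{ASW} is case (b) with the additional requirement that the member belong to $\cP$, which is thus unnecessary. For general data in case (c), the curve $B_Q$ is a twisted cubic with a chord. Such a pencil is not separable and has no quadric in common with $\cP$.

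\section{Drop of degree: two pencils with disjoint base curves}\label{s:disjoint}

We return to arbitrary maps, and assume in this section that both pencils contain smooth quadrics. Let $f$ be a map of degree $d$ preserving both pencils, and let $|f|$ be the linear system of surfaces that defines it.

On a general $\cP_\mu$, the system $|f|$ cuts $Z+M$, where $Z$ is the fixed part and $M$ is the moving part. The divisor $Z$ is supported on $B_P$, since the indeterminacy set of $f$ contains only finitely many curves. Let $(a,b)$ be the bidegree of $M$, and put $\delta_P=a+b$. Define $\delta_Q$ in the same way.

Since $f$ induces an automorphism of $S_\mu$, the base points of $M$ are among the eight blown-up points, which lie over $B_Q$. Let $n_1,\dots,n_8\ge0$ be the multiplicities of $M$ there. The equalities $(f^*H)^2=2$ and $f^*H\cdot F=4$ on $S_\mu$ give Noether's equations
\begin{equation}\label{e:noether}
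\sum n_j^2=2ab-2,\qquad \sum n_j=2(a+b)-4 .
\end{equation}

\begin{lemm}\label{l:ruling}
Let $f$ be a translation by $\tau$ of infinite order. Then $M$ has base points, and $(a,b)\neq(1,1)$. If $M\sim h+bh'$, where $h,h'$ are the two rulings, then $f$ maps the ruling $h'$ to the ruling $h$, and $2\tau=h-h'$ on $C_{\mu\lambda}$.
\end{lemm}

\begin{proof}
By \eqref{e:noether}, $M$ has no base points exactly when $a=b=1$. In that case $f$ preserves $H$, so $4\tau=0$ by \eqref{e:4tau}, which is excluded.

If $M\sim h+bh'$, then $M\cdot h'=1$, so general lines of the ruling $h'$ are mapped to lines. The image ruling cuts the class $h'+2\tau$ on $C_{\mu\lambda}$. Since $2\tau\ne0$, this ruling is $h$.
\end{proof}

For the rest of the section, let $B_P\cap B_Q=\emptyset$. The degree of a map is then determined by planar data.

\begin{pro}\label{p:degree}
Every map preserving both pencils satisfies
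$$
\deg f=\tfrac12(\delta_P+\delta_Q)-1 .
$$
\end{pro}

\begin{proof}
On a general $C_{\mu\lambda}$, the system $|f|$ cuts divisors of degree $4d$, whose moving part has degree 4. So the fixed part has degree $4d-4$. Restricting first to $\cP_\mu$, we see that it is the sum of $Z|_{C_{\mu\lambda}}$, which is supported on $B_P$, and a divisor of degree $\sum n_j=2\delta_P-4$ supported on $B_Q$.

The base curves are disjoint, so this decomposition by supports is unique. By symmetry, the part supported on $B_P$ has degree $2\delta_Q-4$. Hence $4d-4=2\delta_P+2\delta_Q-8$.
\end{proof}

\begin{theo}\label{t:disjoint}
Suppose that both pencils contain smooth quadrics and that their base curves are disjoint. Let $f$ be a map of infinite order preserving both pencils. Then $\deg f\ge3$.

If $\deg f=3$, then $f=\sigma\circ i$ is a QRT root. Here $i$ is an involution along generators of $\cP$, and $\sigma$ is a linear reflection which preserves both pencils and exchanges the rulings of $\cP_\mu$. The same holds with $\cP$ and $\cQ$ interchanged.

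If, in addition, the base curves are reduced, then both pencils are separable, and $i$ is one of the involutions of {\rm\cite[Theorem 5.1]{ASW}}.
\end{theo}

\begin{proof}
\emph{Step 1: multiplicities.} Let $m_P$ and $m_Q$ be the largest multiplicities of $|f|$ along components of $B_P$ and of $B_Q$. A general $\cP_\mu$ meets each component of $B_Q$ transversally, at general points of that component and away from $Z$. At such a point, the multiplicity of $M$ equals that of $|f|$ along the component. Multiplicities at infinitely near points are no larger, so $n_j\le m_Q$ for all $j$. Lemma \ref{l:ruling} now gives $m_Q\ge1$, and likewise $m_P\ge1$.

Take components of multiplicities $m_P$ and $m_Q$. Their projections from a general point of $\mbP^3$ intersect, so some line through that point meets both components, necessarily at distinct points. If $m_P+m_Q\ge d$, then $f$ is constant on this line, which is impossible for a birational map. Therefore
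$$
d>m_P+m_Q\ge2 .
$$

\emph{Step 2: the cubic case.} Let $d=3$. Then $m_P=m_Q=1$, so each $n_j$ is $0$ or $1$. Equating the two sums in \eqref{e:noether} gives $(a-1)(b-1)=0$. We may write $M\sim h+bh'$. The divisor $Z\sim2h+(3-b)h'$ is effective, so $\delta_P\le4$, and likewise $\delta_Q\le4$. Proposition \ref{p:degree} forces $\delta_P=\delta_Q=4$. Hence $Z\sim 2h$, and $B_P$ contains a line.

Let $i=\iota_{h'}$ and $\sigma=f\circ i$. By Lemma \ref{l:ruling}, the map $\sigma$ acts on $C$ as
$$
x\mapsto\theta-x,\qquad \theta=h'+\tau,\qquad 2\theta=h+h'=H .
$$
It is an involution that sends the ruling $h'$ to $h$, so it exchanges the two rulings. On $\cP_\mu$ it is therefore induced by a linear map $\sigma_\mu$, which depends rationally on $\mu$.

\emph{Step 3: $\sigma_\mu$ does not depend on $\mu$.} Choose coordinates in which both $\cP_\mu$ and $\cQ_\lambda$ are diagonal. The four involutions of $C_{\mu\lambda}$ with $2\theta=H$ are the sign changes of a single coordinate. Since $C_{\mu\lambda}$ spans $\mbP^3$, the map $\sigma_\mu$ is such a reflection. Its mirror is the polar plane of its centre $o(\mu)$ with respect to both quadrics.

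Identify quadratic forms with symmetric matrices, and fix a general, hence invertible, member $R$ of $\cQ$. The mirror is given by $Ro$, so it suffices to show that $o$ is constant. Suppose that it is not. Write $o$ as a column of coprime forms of degree $e\ge1$ in homogeneous parameters $(\mu_0,\mu_1)$. The entries of $Ro$ are coprime as well. Comparing degrees, we get
$$
(\mu_0P_0-\mu_1P_\infty)\,o=(\kappa_0\mu_0-\kappa_1\mu_1)\,Ro,\qquad Q_0\,o=\kappa_2Ro,\qquad Q_\infty\, o=\kappa_3Ro
$$
with constants $\kappa_j$. Differentiate the first identity with respect to $\mu_0$ and $\mu_1$, and multiply on the left by $o^{\rm T}$. The terms containing derivatives of $o$ cancel, because the matrices are symmetric. This leaves
$$
o^{\rm T}P_0\,o=\kappa_0\,o^{\rm T}Ro,\qquad o^{\rm T}P_\infty\, o=\kappa_1\,o^{\rm T}Ro .
$$
The binary form $o^{\rm T}Ro$ of degree $2e$ vanishes somewhere on $\mbP^1$. The corresponding point $o$ lies on both base curves, a contradiction. Thus $\sigma$ is linear.

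\emph{Step 4: reduced base curves.} If $B_P$ is reduced, the tangent plane of $\cP_\mu$ at a general point of a base line varies with $\mu$. Since $m_P=1$, the divisor $Z$ is then reduced, and consists of two skew lines $L,L'$. Their images under $\sigma$ are base lines of the other ruling. So $B_P$ is a skew quadrilateral, and $\cP$ is separable. The same argument applies to $\cQ$.

Now $i=\sigma\circ f$ is a cubic involution along the transversals of $L$ and $L'$, and Theorem \ref{t:drop}(iii) applies. In each of the cases (a), (b), (c) and (e), one of the lines $L,L'$ lies on a member of $\cQ$ or passes through a base point of $\cQ$. Either way it meets $B_Q$, which is excluded. So we are in case (d), and the two lines there are distinct because $B_Q$ is reduced. Together with $L$ and $L'$, they are four pairwise skew lines on a quadric. This is the configuration of \cite[Theorem 5.1]{ASW}.
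\end{proof}

\section{Maps of degree two}\label{s:quadratic}

By \eqref{e:4tau}, a linear map preserving both pencils has finite order. We now show that quadratic maps of infinite order do occur when the base curves meet. First we observe that they cannot be far from the QRT construction.

\begin{pro}
Suppose that both pencils contain smooth quadrics. If a quadratic map $f$ of infinite order preserves them, then one of the base curves contains a line, and $f^2$ is a 3D QRT map along the generators of the corresponding pencil.
\end{pro}

\begin{proof}
We use the notation of Section \ref{s:disjoint}. If $Z\ne0$ for one of the pencils, then $M\sim h+2h'$ and $Z$ is a line, by Lemma \ref{l:ruling}. The same lemma gives $f^2=\iota_h\circ\iota_{h'}$.

Suppose that $Z=0$ for both pencils. Then the base curves contain only finitely many indeterminacy points of $f$. For $a=b=2$, equations \eqref{e:noether} give the multiplicities $2,1,1$. So $M$ has a double point $p$ on $B_Q$. By finiteness, $p$ does not depend on $\mu$, and is thus a common base point.

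The quadrics of $|f|$ are not all singular at $p$, since $f$ would then contract the lines through $p$. Hence the general one has the tangent plane $T_p\cP_\mu$ at $p$. Likewise, it has the tangent plane $T_q\cQ_\lambda$ at some common base point $q$. We have $p\ne q$, because $\cP_\mu$ and $\cQ_\lambda$ are transversal.

The line $pq$ does not lie in $T_p\cP_\mu$. Otherwise it would lie on $\cP_\mu$ and on all quadrics of $|f|$, contrary to $Z=0$. Similarly, it does not lie in $T_q\cQ_\lambda$. We can therefore choose coordinates with $p=[1:0:0:0]$, $q=[0:1:0:0]$ and tangent planes $X_2=0$, $X_1=0$. Then $|f|$ is contained in the span of $X_1X_2$, $X_3^2$, $X_3X_4$, $X_4^2$. So $f$ is not dominant, a contradiction.
\end{proof}

Now let $\cP$ be separable as in Section \ref{s:drop}, and let $Q_0,Q_\infty$ be invariant under $\sigma:X_3\leftrightarrow X_4$. The QRT root of \cite{ASW} is $f=\sigma\circ i_1$, and it has the same degree as $i_1$.

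\begin{theo}\label{t:quadratic}
If this root is quadratic and of infinite order, then, up to exchanging $u$ and $v$,
\begin{equation}\label{e:root}
f=[-nX_1:\ell X_2:-nX_4:\ell X_3],\qquad n=\sum_{j=1}^4c_jX_j,\quad \ell=c_1X_1+c_4X_4,
\end{equation}
with constants $c_j$, and $\cQ$ is spanned by $X_2^2$ and
\begin{equation}\label{e:Q0}
n\,\big(c_1X_1+(c_3-c_4)X_4\big)+(c_3-c_4)\,X_3\,(c_2X_2+c_4X_3).
\end{equation}
Such roots exist. For instance, the map
\begin{equation}\label{e:example}
f=\big[X_1(X_2+X_3-X_1):X_1X_2:X_4(X_2+X_3-X_1):X_1X_3\big]
\end{equation}
has infinite order and preserves the admissible pair given by
$$
\mu=\frac{X_1X_2}{X_3X_4},\qquad \lambda=\frac{(X_1-X_3)(X_1-X_4)+X_2(X_3+X_4-X_1)}{X_2^2}.
$$
Thus the least degree of a map of infinite order preserving an admissible pair is $2$.
\end{theo}

\begin{proof}
Theorem \ref{t:drop}(ii) gives \eqref{e:root}, with $n=\ell+m$. It also shows that each member of $\cQ$ has the form
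$$
n\,(w_1X_1+w_4X_4)+g_{22}X_2^2+g_{23}X_2X_3+g_{33}X_3^2 .
$$
This form is invariant under $\sigma$ if and only if
$$
(c_3-c_4)w_1=c_1w_4,\qquad g_{23}=c_2w_4,\qquad g_{33}=c_4w_4 .
$$
Unless $c_1=c_3-c_4=0$, the solutions are spanned by $X_2^2$ and \eqref{e:Q0}.

Parametrize $\cP_\mu$ as $[\mu xy:1:x:y]$. With $(x,y)=(x_j,x_{j-1})$, the map \eqref{e:root} becomes
\begin{equation}\label{e:rec}
x_{j+1}+x_{j-1}=-\frac{c_3x_j+c_2}{c_1\mu x_j+c_4}.
\end{equation}
If $c_1=c_3-c_4=0$, this reads $x_{j+1}+x_j+x_{j-1}={\rm const}$ and has period 3. This proves the first statement.

The example corresponds to $(c_1,c_2,c_3,c_4)=(1,-1,-1,0)$. For $\mu=1$ and $\lambda=0$, the invariant curve is
$$
x(x-1)y^2-(x^2-1)y+x=0 .
$$
Its discriminant in $y$ is $(x-1)(x^3-3x^2-x-1)$. The cubic factor has discriminant $-176$ and does not vanish at $x=1$. So there are four simple roots, the curve is smooth, and the pair is admissible.

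For $\mu=1$, recurrence \eqref{e:rec} is $x_{j+1}+x_{j-1}=1+1/x_j$. It has the fixed point $-1/2$, with multipliers $-2\pm\sqrt3$. Hence \eqref{e:example} has infinite order.
\end{proof}

\noindent\textbf{Remark.} Recurrence \eqref{e:rec} is a well-known planar QRT root, the autonomous form of a discrete Painlev\'e I equation. The point here is that its parameter $\mu$ can be absorbed into a quadratic map of $\mbP^3$.

If \eqref{e:Q0} is replaced by a general $\sigma$-invariant form $\alpha_0+\beta_0+\gamma_0$, then \eqref{e:i1} reduces to $i_1(u,v)=\big(-(\alpha_0+\beta_0)u,\ \alpha_0v\big)$. This gives a family of cubic roots belonging to case (a) of Theorem \ref{t:drop}(iii). The second pencil contains a double plane and has no member in common with $\cP$, so neither construction of \cite{ASW} covers it.

\section{Conclusion}

Maps of infinite order preserving two pencils of quadrics come from two sources only: lines in the base curves and common base points. Using both together gives groups of rank 8, which is the maximum. As for the degree:
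\begin{itemize}
\item the degree of the involutions along generators of a separable pencil is now known for every admissible second pencil;
\item for smooth general members and disjoint base curves, the least degree of a map of infinite order is at least 3, and the cubic maps are QRT roots;
\item when the base curves meet, degree 2 is possible.
\end{itemize}
We have not classified all cubic maps in the case of intersecting base curves, nor extended Theorem \ref{t:drop} to the other types of pencils with rational generators. Theorem \ref{t:all} lists the generators from which such a classification would have to be built.

\end{document}
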